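# Geometric progressions in return-time sets: a short proof from first principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glasscock, Koutsogiannis and Richter proved that, for a residual set of points in any minimal system, every return-time set contains arbitrarily long geometric progressions. We give a proof of about one page that assumes only compactness and the Baire category theorem. It applies directly to non-invertible maps, and it shows more: every return time is the first term of arbitrarily long geometric progressions of return times.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$. Throughout, $(X,T)$ is a *minimal system*: $X$ is a non-empty compact metric space, $T\colon X\to X$ is continuous, and every forward orbit is dense. We do not assume that $T$ is invertible. For $x\in X$ and $U\subseteq X$, put
$$R(x,U)=\{n\in\mathbb N: T^nx\in U\}.$$
Geometric progressions always have an integer ratio $m\ge 2$. The main theorem of [GKR] is the following.

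**Theorem 1** ([GKR, Theorem 1.1]). *There is a residual set $X'\subseteq X$ such that, for all $x\in X'$ and all non-empty open $U\subseteq X$, the set $R(x,U)$ contains arbitrarily long geometric progressions.*

It was motivated by the question of Beiglböck, Bergelson, Hindman and Strauss [BBHS] whether every syndetic set contains such progressions.

### Previous proofs

I know of two proofs.

The original proof [GKR] passes to the natural extension and studies the orbit closure of the diagonal in $X^\ell$. It uses Glasner's theorem that this orbit closure is minimal, Fort's theorem on points of continuity, the decomposition of $X$ into $T^n$-minimal sets, disintegration of measures, a Hahn–Banach construction of invariant means, and Szemerédi's theorem.

Glasscock [G] later proved the stronger result that typical return-time sets are multiplicatively thick in a coset of a multiplicative subsemigroup of $\mathbb N$. That proof uses the topological characteristic factors of Glasner, Huang, Shao, Weiss and Ye, together with the theory of rational points and polynomial orbits on nilmanifolds.

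### What is new

Section 2 proves the following strengthening of Theorem 1 with none of these tools.

**Theorem 2.** *There is a residual set $X'\subseteq X$ such that, for all $x\in X'$, all open $U\subseteq X$, all $t\in R(x,U)$ and all $\ell\in\mathbb N$, there is an integer $m\ge2$ with*
$$\{t,\ tm,\ tm^2,\ \dots,\ tm^\ell\}\subseteq R(x,U).$$

Theorem 1 follows, because $R(x,U)\neq\emptyset$ whenever $U$ is non-empty and open.

The authors of [GKR] identify their main obstacle as the fact that geometric progressions are not translation invariant. We avoid it by fixing the first term $t$ and perturbing the constant progression $t,t,\dots,t$, which has ratio $1$. Changing the ratio to $1+n$ moves the $i$-th term by
$$t(1+n)^i-t,$$
a polynomial in $n$ with zero constant term. The problem thus becomes one about returns of an open set *to itself*, which an elementary induction solves.

To my knowledge, this reduction and Theorem 2 are new. The recurrence statement we need, Lemma 3, is a case of the polynomial van der Waerden theorem of Bergelson and Leibman [BL]. We prove it in full, so the argument has no black box. The method for that lemma is standard: Bergelson's PET induction [B] combined with colour focusing (compare [BL, BPT, W] and the survey [BR]). We arrange the induction so that all exponents are non-negative, which removes the need for an invertible extension.

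Section 3 is independent of Section 2. It shows that a reader who accepts Szemerédi's theorem, as [GKR] does, can replace all the other machinery of the original proof by one averaging lemma. That lemma also yields [GKR, Theorem 1.2] on totally minimal systems. We do not reprove the thickness theorem of [G], or the results of [GKR] on distal systems and $\mathrm{IP}_r^*$ sets.

## 2. The proof

We use two immediate consequences of minimality.

* **(M1)** For each non-empty open $W$ there is $r\in\mathbb N$ with $X=T^{-1}W\cup\dots\cup T^{-r}W$. Indeed, the open sets $T^{-c}W$, $c\in\mathbb N$, cover the compact space $X$.
* **(M2)** $T$ is onto, since $TX$ is closed and contains an orbit. Hence preimages of non-empty open sets are non-empty and open.

Let $\mathcal P$ be the set of non-zero polynomials with integer coefficients, zero constant term and positive leading coefficient.

**Lemma 3.** *For every finite $P\subseteq\mathcal P$ and every non-empty open $W\subseteq X$, there are arbitrarily large $n\in\mathbb N$ such that*
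$$W\cap\bigcap_{p\in P}T^{-p(n)}W\ne\emptyset .$$

We first deduce the theorem and then prove the lemma.

**Proof of Theorem 2.** For $U$ open and $t,\ell\in\mathbb N$, consider the open set
$$G=G(U,t,\ell)=\bigcup_{m\ge2}\ \bigcap_{i=0}^{\ell}T^{-tm^i}U .$$
Let $W\subseteq T^{-t}U$ be non-empty and open. Apply Lemma 3 to the polynomials $t(1+n)^i-t$, $1\le i\le \ell$. It gives $y\in W$ and $m=1+n\geq2$ such that
$$T^{tm^i-t}y\in W\subseteq T^{-t}U\qquad(0\le i\le\ell).$$
So $y\in W\cap G$. As $W$ was arbitrary, $T^{-t}U\subseteq\overline G$.

The set $\overline G\setminus G$ is closed and nowhere dense. Remove these sets from $X$, for all $t,\ell\in\mathbb N$ and all $U$ in a countable base. By Baire's theorem, what remains is a dense $G_\delta$ set $X'$.

Now let $x\in X'$, let $U$ be open, and let $t\in R(x,U)$. Shrinking $U$ around $T^tx$, we may assume that $U$ belongs to the base. For every $\ell$ we have $x\in T^{-t}U\subseteq \overline{G(U,t,\ell)}$, and hence $x\in G(U,t,\ell)$. ∎

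**Proof of Lemma 3.** The *weight* of $P$ is the sequence $(w_1,w_2,\dots)$, where $w_d$ is the number of distinct leading coefficients among the members of $P$ of degree $d$. Compare two weights at the largest index where they differ. This well-orders the finitely supported sequences of non-negative integers, so we may induct on the weight. The case $P=\emptyset$ is trivial.

*Step 1: lowering the weight.* Let $q$ be the member of $P$ that is smallest for all large $n$. Its degree $e$ is the least degree occurring in $P$. For $p\in P$ and integers $h\ge0$, put
$$p_h(n)=p(n+h)-p(h)-q(n).$$
Then $p_h(0)=0$. The polynomial $p(n+h)-p(h)-p(n)$ is zero if $h=0$ or $\deg p=1$, and otherwise has positive leading coefficient. Also $p(n)\ge q(n)$ for large $n$. Hence $p_h\in\mathcal P\cup\{0\}$.

If $\deg p>e$, then $p_h$ has the same leading term as $p$. If $\deg p=e$, then $p_h$ has degree at most $e$, and its coefficient of $n^e$ is the leading coefficient of $p$ minus that of $q$. This difference takes only $w_e-1$ non-zero values. Therefore *every finite set of non-zero polynomials $p_h$ has smaller weight than $P$*, and the lemma holds for it.

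*Step 2: a chain of open sets.* Take $r$ as in (M1) for $W$. Let $K\in\mathbb N$ be any number so large that $p(n)\ge0$ for all $p\in P$ and $n\ge K$. We construct integers $s_0<s_1<\cdots$ with gaps at least $K$, and non-empty open sets $W_0,W_1,\dots$, each contained in one of $T^{-1}W,\dots,T^{-r}W$, such that
$$T^{p(s_j-s_i)}W_j\subseteq W_i\qquad(p\in P,\ 0\le i\le j).\tag{$*$}$$
For $i=j$ this holds automatically.

Start with $s_0=0$ and $W_0=T^{-1}W$. Suppose the construction has reached index $j$, and let $H=\{s_j-s_i:0\le i\le j\}$. By Step 1, applied with the open set $W_j$, there is $n\ge K$ such that all the exponents $p_h(n)$ below are non-negative and the open set
$$Y=W_j\cap\bigcap_{p\in P,\ h\in H}T^{-p_h(n)}W_j$$
is non-empty. By (M2) and (M1), there is $c\in\{1,\dots,r\}$ such that
$$W_{j+1}=T^{-q(n)}Y\cap T^{-c}W$$
is non-empty. Put $s_{j+1}=s_j+n$.

To check $(*)$, let $p\in P$, $i\le j$ and $h=s_j-s_i$. Then $p(s_{j+1}-s_i)=p(h)+p_h(n)+q(n)$, so
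$$T^{p(s_{j+1}-s_i)}W_{j+1}\subseteq T^{p(h)}T^{p_h(n)}Y\subseteq T^{p(h)}W_j\subseteq W_i .$$

*Step 3: pigeonhole.* Two of $W_0,\dots,W_r$, say $W_i$ and $W_j$ with $i<j$, lie in the same set $T^{-c}W$. Put $n=s_j-s_i\ge K$ and take any $y\in T^cW_j$. Then $y\in W$, and $(*)$ gives $T^{p(n)}y\in T^cW_i\subseteq W$ for every $p\in P$. Since $K$ can be arbitrarily large, the lemma follows. ∎

This completes the proof of Theorems 1 and 2.

## 3. A second proof, assuming Szemerédi's theorem

Szemerédi's theorem [S] states that for all $\ell,r\in\mathbb N$ there is $L\in\mathbb N$ such that every subset of $\{1,\dots,L\}$ of size at least $L/r$ contains an $\ell$-term arithmetic progression with positive common difference.

The argument below keeps three ideas from [GKR, §§3 and 5]: applying this theorem to exponents, shifting by a common multiple, and using the Chinese remainder theorem. The simplification is that all three can be carried out along a single orbit.

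Fix a non-empty open set $U$, and take $r$ as in (M1) for $U$. For finite non-empty $F\subseteq\mathbb N$, define the open set
$$D_F=\bigl\{y\in X:\ |nF\cap R(y,U)|\ge |F|/r\ \text{ for some }n\in\mathbb N\bigr\}.$$

**Lemma 4.** *Let $M\in\mathbb N$ be a common multiple of the elements of $F$, and let $x\in X$. There is $c\in\{1,\dots,r\}$ such that $T^{c+kM}x\in D_F$ for all $k\ge0$.*

**Proof.** Put
$$g(y)=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\ \sum_{f\in F}\mathbf 1_U(T^{nf}y).$$
The inner sum equals $|nF\cap R(y,U)|$. It takes finitely many values, so it is at least $g(y)$ for some $n$. Thus $g(y)\ge|F|/r$ implies $y\in D_F$.

By (M1) and the subadditivity of $\limsup$, we have $\sum_{c=1}^r g(T^cx)\ge|F|$. So $g(T^cx)\ge|F|/r$ for some $c$. Finally, $g\circ T^M=g$, because replacing $y$ by $T^My$ only shifts $n$ by the integer $M/f$ in the term indexed by $f$. ∎

**Second proof of Theorem 1.** Let $G$ be the open set of points $y$ for which $R(y,U)$ contains an $\ell$-term geometric progression. It suffices to show that $G$ is dense, since we can then intersect over all $\ell$ and all non-empty $U$ in a countable base.

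Take $L$ from Szemerédi's theorem. For every integer $b\ge2$, applying that theorem to the exponents gives
$$D_{\{b,b^2,\dots,b^L\}}\subseteq G.$$

Let $V$ be non-empty and open, and write $X=T^{-1}V\cup\dots\cup T^{-s}V$. Fix $x\in X$ and distinct primes $b_1,\dots,b_s$. By Lemma 4, for each $j$ there is $c_j\in\{1,\dots,r\}$ such that $T^ax\in G$ whenever $a\ge r$ and $a\equiv c_j\pmod{b_j^L}$.

The Chinese remainder theorem gives $a\ge r$ with $a+j\equiv c_j\pmod{b_j^L}$ for all $1\le j\le s$. Then the points $T^{a+1}x,\dots,T^{a+s}x$ all lie in $G$, and one of them lies in $V$. ∎

Following [GKR, Definition 2.2], the multiplicative upper Banach density $d^*_\times(A)$ of $A\subseteq\mathbb N$ is the supremum of those $\alpha\geq0$ such that every finite $F\subseteq\mathbb N$ has a dilate $nF$ with $|nF\cap A|\ge\alpha|F|$.

**Corollary 5** ([GKR, Theorem 1.2]). *Suppose that $(X,T^M)$ is minimal for every $M\in\mathbb N$. Then there is a residual set $X'\subseteq X$ such that, for each non-empty open $U$, there is $\eta>0$ with $d^*_\times(R(x,U))\ge\eta$ for all $x\in X'$.*

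**Proof.** By Lemma 4, each open set $D_F$ contains a forward $T^M$-orbit for some $M$, so it is dense. Every $x\in\bigcap_F D_F$ satisfies $d^*_\times(R(x,U))\ge1/r$. Intersect these residual sets over all non-empty $U$ in a countable base. This suffices because every non-empty open set contains such a basic set. ∎
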